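\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title{Tait's Conjecture on $-$achiral knots without the alternating hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ermotti, Quach Hongler and Weber proved that a prime alternating $-$achiral knot has a projection with the least number of crossings which is invariant under an orientation reversing involution. This fails for non-alternating knots. We prove that it becomes true for every strongly $-$achiral knot, and in particular for every hyperbolic $-$achiral knot, when minimality is measured by the arc index or by the braid index. We deduce that every such knot of crossing number $c$ has an invariant projection with at most $c(c+2)/4$ crossings.
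\end{abstract}

\section{Introduction}

We study whether the achirality of a knot can be seen on its simplest pictures. Write the points of $S^3\subset\mathbb C^2$ as $(z,w)=(e^{i\theta}\cos\tau,e^{i\psi}\sin\tau)$ with $0\le\tau\le\pi/2$, and put
$$\varphi(z,w)=(\bar z,-w).$$
This involution reverses the orientation of $S^3$ and has two fixed points. Every smooth involution of $S^3$ with exactly two fixed points is conjugate to it (see \cite{DL}). ``Invariant'' will mean invariant under $\varphi$. Two invariant sets are {\bf equivalent} if an orientation preserving homeomorphism of $S^3$ commuting with $\varphi$ carries one onto the other.

\begin{definition}
A knot is {\bf strongly $-$achiral} (resp. {\bf strongly $+$achiral}) if it is isotopic to an invariant knot whose orientation is reversed (resp. preserved) by $\varphi$. A {\bf Tait projection} is a knot projection in an invariant $2$-sphere which is invariant, overpasses and underpasses included, and which contains the two fixed points.
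\end{definition}

Only strongly $-$achiral knots can have a Tait projection. All hyperbolic $-$achiral knots are strongly $-$achiral \cite{Kaw}.

{\bf Tait's Conjecture}, proved by Ermotti, Quach Hongler and Weber \cite{EQW1}, says that a prime alternating $-$achiral knot $K$ has a Tait projection with $c(K)$ crossings, where $c(K)$ is the crossing number. Other symmetries of alternating knots were treated later in \cite{EQW2,CQ,Bo}. These works rest on the Flyping Theorem, which is a theorem about alternating projections.

The word ``alternating'' cannot simply be deleted. A Tait projection has an even number of crossings, because $\varphi$ exchanges the positive ones with the negative ones, and there is a hyperbolic $-$achiral knot of crossing number $15$ \cite{HTW}. We show that the word can be deleted for two other classical measures of minimality, and that the cost in crossings is at most quadratic.

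Let $C=\{w=0\}$ and $C'=\{z=0\}$, with coordinates $\theta$ and $\psi$. An {\bf edge} is an arc from $C$ to $C'$ on which $\theta$ and $\psi$ are constant. A link $R$ is {\bf rectangular} if it is a union of edges, and its {\bf size} $|R|$ is half their number. Rectangular links are the same thing as arc presentations or grid diagrams \cite{Cr,Dy}. The least size in the isotopy class of $L$ is the arc index $\alpha(L)$.

\begin{theorem}\label{arc}
Every invariant link $L$ is equivalent to an invariant rectangular link of size $\alpha(L)$.
\end{theorem}

In the braid group $B_b$, let $\Delta$ be the half twist and let $\beta\mapsto\bar\beta$ be the automorphism which inverts each generator.

\begin{theorem}\label{braid}
Every invariant knot $K$ of braid index $b$ is equivalent to an invariant closed braid with $b$ strands. For some $\beta\in B_b$ this braid is
\\ 1) $\beta\Delta\beta^{-1}\Delta^{-1}$, if $\varphi$ reverses the orientation of $K$;
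\\ 2) $\beta\bar\beta$, if $\varphi$ preserves it.
\\ In particular, a strongly $-$achiral knot has a Tait projection with the least number of Seifert circles among all its projections.
\end{theorem}

\begin{theorem}\label{cross}
Every strongly $-$achiral knot of crossing number $c$ has a Tait projection with at most $c(c+2)/4$ crossings.
\end{theorem}

For prime alternating knots, \cite{EQW1} is sharper than Theorem~\ref{cross}. For general knots, Tait projections are studied in \cite{BC}, but we know of no earlier explicit bound in terms of $c$. Theorems~\ref{arc} and~\ref{braid} appear to be new even for alternating knots.

By Theorem~\ref{braid}, a hyperbolic knot of braid index $b$ is $-$achiral if and only if it is the closure of a commutator with $\Delta$ in $B_b$. Jung \cite{Ju} described the braid words of prime achiral knots of braid index $3$ and asked about braid index $5$.

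The three theorems follow from one statement. Recall that a Legendrian knot, and in particular a rectangular knot, has a Thurston--Bennequin number $\tb$ and a rotation number $\rot$.

\begin{theorem}[Key Theorem]
Let $L$ be an invariant link, and let $\Lambda$ be any Legendrian link isotopic to $L$, with components $\Lambda_i$. Then $L$ is equivalent to an invariant rectangular link $R$ such that:
\\ 1) $|R|\le-2\sum_i\tb(\Lambda_i)$;
\\ 2) if $L$ is a knot and $\Lambda$ is oriented, then $|\rot(R)-\rot(\Lambda)|\le\tb(R)-\tb(\Lambda)$ for a suitable orientation of $R$.
\end{theorem}

The guiding idea is due to Dynnikov and Prasolov \cite{DP1}: a rectangular link is Legendrian both for the standard contact structure and for its mirror image, and these two Legendrian types are independent. Here $\varphi$ exchanges the two structures. We also use their rectangular surfaces and moves \cite{DP2,DP3}, which grew out of \cite{BM,Cr,Dy}. The idea of placing two representatives of a link on the boundary of embedded annuli, by moves of opposite signs, comes from LaFountain and Menasco \cite{LM}. Our task is to make these constructions equivariant, starting from a link $\Lambda$ with no symmetry, and then to find a short invariant curve in each annulus.

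{\bf Plan of the paper.}
Section 2 presents rectangular links and surfaces.
\\ In Section 3 we thicken $L$ to invariant annuli, give half of their boundary the invariants of $\Lambda$, and tile them by squares.
\\ In Section 4 we remove the vertices of positive curvature.
\\ In Section 5 we obtain $R$ as a union of closed geodesics, which proves the Key Theorem.
\\ In Section 6 we deduce Theorems~\ref{arc}, \ref{braid} and~\ref{cross} and discuss their limits.

\section{Rectangular links and surfaces}

Most of this section is adapted from \cite{DP2}. Links and surfaces are piecewise smooth and tame. For standard facts on Legendrian knots see \cite{Et}.

\subsection{Links}

We identify edges with points of the torus $T=C\times C'$, and call their endpoints {\bf vertices}. The action of $\varphi$ on $T$ is $(\theta,\psi)\mapsto(-\theta,\psi+\pi)$. It has no fixed point.

Edges are tangent to the standard contact structure $\xi=\ker(\cos^2\tau\,d\theta+\sin^2\tau\,d\psi)$. So a rectangular knot $R$ is a Legendrian knot with corners, which can be rounded. The number $\tb(R)$ is the linking number of $R$ with its translate $R+(\varepsilon,\varepsilon)$.

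Orient $R$. At a vertex $v$, let $a(v)\in(0,2\pi)$ be the length of the positive arc which goes, on the other circle, from the preceding vertex to the following one. Put
$$b(R)=\frac1{2\pi}\sum_{v\in C}a(v),\qquad b'(R)=\frac1{2\pi}\sum_{v\in C'}a(v).$$
Replace each corner of $R$ on $C$ by a short arc turning positively around $C$, and tilt the rest slightly. The result is a closed braid with axis $C$ and $b(R)$ strands. Likewise $R$ gives a closed braid with axis $C'$ and $b'(R)$ strands. Every closed braid which is a knot arises in each of these ways \cite{Cr}.

The tangent vector $\partial_\tau$ of an edge is $e^{i(\theta+\psi)}$ times the section $(-\bar w,\bar z)$ of $\xi$. So the tangent of $R$ turns by $a(v)-\pi$ at $v$, and
\begin{equation}\label{rot}
\rot(R)=\frac1{2\pi}\sum_v(a(v)-\pi)=b(R)+b'(R)-|R|.
\end{equation}

\subsection{Surfaces}

A {\bf rectangle} is a product $I\times J\subset T$ of two closed arcs. Its {\bf tile} is the closure in $S^3$ of the graph
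$$\tan\tau=d(\theta,\partial I)/d(\psi,\partial J)$$
over its interior. This is a disc bounded by the four edges which correspond to the corners of the rectangle. Its vertices correspond to the sides of the rectangle.

\begin{definition}
A {\bf rectangular surface} is the union of the tiles of finitely many rectangles such that:
\\ (R1) a corner of one rectangle which lies in another is a corner of that other;
\\ (R2) two rectangles with a common corner occupy opposite quadrants there;
\\ (R3) on each vertical or horizontal circle of $T$, the union of the sides of the rectangles is connected or empty.
\end{definition}

If $I\times J$ and $I'\times J'$ have overlapping interiors, then (R1) and (R2) give, up to exchange, $I\subset\operatorname{int}I'$ and $J'\subset\operatorname{int}J$. The two graphs are then disjoint. So we obtain an embedded surface tiled by squares. The rectangles at a vertex lie alternately on the two sides of the corresponding circle of $T$. Hence an interior vertex belongs to an even number of tiles.

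An edge is {\bf rising} if it is the SW or NE corner of a rectangle, and {\bf falling} otherwise. This type is well defined by (R2). Opposite edges of a tile have the same type, and $\varphi$ exchanges the two types.

The {\bf pages} with binding $C$ are the discs on which $\psi$ is constant. Those with binding $C'$ are the discs on which $\theta$ is constant. A rectangular surface meets each page in disjoint {\bf chords} and at most one {\bf star}, which is the union of the edges at a vertex. Call a surface {\bf good} for a family of pages if it meets each page in this way, up to homeomorphism, and if surface and pages are locally homeomorphic to those of a rectangular surface. Its {\bf movie} is the cyclic sequence of these pictures, each taken up to isotopy relative to the binding.

\begin{lemma}\label{movie}
Two invariant good surfaces with the same movie are equivalent.
\end{lemma}

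{\bf Proof.} We construct a homeomorphism which preserves the pages and fixes the binding. We do so over a fundamental interval for the action of $\varphi$ on the pages, and extend by symmetry. On the two end pages and on the pages with a star, use the Schoenflies Theorem. On an invariant page, apply it to the quotient by the half-turn $\varphi$. Extend to nearby pages by the local models.

Over the remaining intervals both surfaces are products. There the homeomorphism extends by isotopy extension and the Alexander trick, since chords cut a page into discs. \hfill$\square$

\subsection{Framings and collars}

\begin{lemma}\label{count}
Let $R$ be a boundary component of a rectangular annulus, and let $f$ be the framing which the annulus defines. Then $R$ has $2(f-\tb(R))$ rising edges.
\end{lemma}

{\bf Proof.} By (R1), the knot $R+(\varepsilon,\varepsilon)$ meets the annulus once for each edge of $R$ which is a SW corner, and nowhere else. The local picture is always the same, up to reversing both orientations, so these intersections have the same sign. This sign is $-1$, as one sees on a single tile, whose boundary has $\tb=-1$. The intersection number is $\tb(R)-f$. Use $R-(\varepsilon,\varepsilon)$ to count the NE corners. \hfill$\square$

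\begin{lemma}\label{collar}
1) If $R$ is a rectangular knot and $0\le k\le|R|$, then $R$ is a boundary component of a rectangular annulus of framing $\tb(R)+k$.
\\ 2) An invariant rectangular surface can be enlarged by an invariant rectangular collar along its whole boundary.
\end{lemma}

{\bf Proof.} For each vertex $v$ of $R$, choose one of the two arcs $S_v$ bounded by the neighbours of $v$. We regard it as a segment of the circle of $T$ which corresponds to $v$. At each point of $T$ which is an edge of $R$, two such segments end and span a quadrant. Put a small rectangle in this quadrant.

The two ends of each $S_v$ are now covered by sides of small rectangles. Cover the rest by the sides of one or two much thinner rectangles, so that consecutive rectangles lie on opposite sides of $S_v$. If two are needed, let them meet close to an end of $S_v$. Take all new coordinates distinct.

Every new corner is close to an edge of $R$. Near such a point there are only the small rectangle and two chains of thin ones leading away from it, so (R1)--(R3) hold. The tiles form a cyclic chain along $R$, hence an annulus.

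For 1), let $S_v$ be the positive arc which defines $a(v)$, except at $k$ vertices of $C'$, where we take the other arc. The rising edges of $R$ are exactly the $2k$ edges at these vertices. Now apply Lemma~\ref{count}.

For 2), treat each boundary component, with $S_v$ the arc not yet covered by sides, and make symmetric choices. Near a boundary edge, the only old rectangle lies in the quadrant opposite to the small one, and this closed quadrant contains no new corner. \hfill$\square$

Applying Lemma~\ref{count} to a collar of a rectangular knot $R$ and to its image under $\varphi$, and adding, we recover the known formula
\begin{equation}\label{tb}
\tb(R)+\tb(\varphi R)=-|R|.
\end{equation}

\section{First steps towards the proof of the Key Theorem}

\subsection{Invariant annuli and their boundary}

Let $L_i$ be the component of $L$ corresponding to $\Lambda_i$, and write $\varphi(L_i)=L_{i^*}$. The knot types of $\Lambda_i$ and $\Lambda_{i^*}$ are mirror images. By \cite[Theorem 7]{DP1}, there is a rectangular knot $Q$ such that $Q$ and $\varphi Q$ have the Legendrian types of $\Lambda_i$ and $\Lambda_{i^*}$. So $\tb(\Lambda_i)+\tb(\Lambda_{i^*})<0$ by (\ref{tb}). We can therefore choose integers $f_i$ with
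$$f_{i^*}=-f_i,\qquad k_i:=f_i-\tb(\Lambda_i)\ge0.$$

Take a nowhere zero normal field $\nu$ along $L$ with $\varphi_*\nu=-\nu$. It exists because $L/\varphi$ has dimension one and the condition is empty at the fixed points, where $d\varphi=-1$. If $i=i^*$, its framing on $L_i$ equals its own opposite, so it is $0=f_i$. If $i\ne i^*$, we are free to choose its framing to be $f_i$.

The field $\nu$ spans disjoint thin annuli $A_i$ with cores $L_i$. Their union $A$ is invariant, and $\partial A=M\sqcup\varphi M$, where $M$ is the push-off of $L$ along $\nu$.

Call a link {\bf free} if it is disjoint from its image under $\varphi$. An isotopy through free links extends to an ambient isotopy commuting with $\varphi$.

\begin{lemma}\label{leg}
Let $M$ be a free link and $\Lambda$ an oriented Legendrian link isotopic to it. Then $M$ is isotopic through free links to a rectangular link whose components have the same $\tb$ and $\rot$ as those of $\Lambda$, and have arbitrarily large size.
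\end{lemma}

{\bf Proof.} Call a free link {\bf admissible} if it is isotopic through free links to a Legendrian link whose components have the invariants of those of $\Lambda$.

{\bf Step 1. Reduction to a crossing change.} Shrink $\Lambda$, by a Legendrian isotopy, into a ball disjoint from its image. It is then admissible. A generic isotopy from $\Lambda$ to $M$ avoids the fixed points. It is free except at finitely many times, when the link crosses its image at a pair of points exchanged by $\varphi$. To see that $M$ is admissible, it is enough to show that such a crossing change preserves admissibility.

We may assume that the link $M_0$ before the change is Legendrian. The change takes place in a ball $B$ disjoint from $\varphi B$, and symmetrically in $\varphi B$. The ball $B$ meets $M_0$ in an arc $u$ and $\varphi M_0$ in an arc $u'$. Like any crossing change, it is an oriented band sum of $u\cup u'$ with a Hopf link $o\cup o'$ lying in a tiny ball $B_0\subset B$. One band joins $u$ to $o$ and the other joins $u'$ to $o'$.

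A full rotation of $B_0$ transfers a full twist from one band to the other. So the result depends only on the cores of the bands and on the sum of their twists.

{\bf Step 2. The crossing change.} Put $\xi'=\varphi_*\xi$, a negative contact structure. Take $B_0$ away from $C\cup C'$, so that $\xi\cap\xi'$ is the direction of the edges.

Take in $B_0$ a small standard $\xi'$-Legendrian unknot. It cannot be everywhere tangent to edges, so it is transverse to $\xi$ at some point. Near that point it is the vertical axis of a Darboux chart for $\xi$. A small standard $\xi$-Legendrian unknot, with one lobe of its Lagrangian projection around this axis, forms a Hopf link with it. Either linking number is obtained by a choice of orientation. So we may assume that $o$ and $\varphi o'$ are $\xi$-Legendrian, with $\tb=-1$ and $\rot=0$.

Approximate the core of the first band by a $\xi$-Legendrian arc and form the Legendrian connected sum of $u$ and $o$ along it. In a front, this means pulling a cusp of $u$ along the arc as two parallel strands and merging it with a cusp of $o$. A first Reidemeister move provides a cusp with the required orientation. A connected sum with the standard unknot changes neither $\tb$ nor $\rot$. Treat the second band in the same way with $\xi'$.

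Stabilising the first core adds a left-handed full twist to its band. Stabilising the second adds a right-handed one. So the sum of the twists can be given the required value. The new link is the Legendrian connected sum of $M_0$ with $o$ inside $B$ and with $\varphi o'$ inside $\varphi B$. It is admissible.

{\bf Step 3. Staircases.} We may now suppose that $M$ is Legendrian and generic. Its projection to $T$ is a front of negative slope. Approximating this front by fine descending staircases gives a Legendrian isotopic rectangular link \cite[Section 3]{DP2}. Vertical segments correspond to passages through $C$, so at each crossing the strand nearer to $C$ is made vertical and the other horizontal.

Impose the same rule at the crossings between the projections of $M$ and $\varphi M$. Since $\varphi$ preserves $\tau$ and the vertical direction, a crossing and its image impose the same conditions on $M$. The diagram of $M\cup\varphi M$ on $T$ then changes only by a symmetric deformation, which lifts to an isotopy through free links. \hfill$\square$

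\subsection{Tiling the annuli}

The next proposition is an equivariant form of a case of \cite[Theorem 1]{DP2}.

\begin{proposition}\label{tile}
The surface $A$ is equivalent to an invariant rectangular surface $Y=\bigcup Y_i$. Each annulus $Y_i$ contains in its interior an essential simple edge cycle $M_i$ which has $2k_i$ rising edges and the same $\tb$ and $\rot$ as $\Lambda_i$.
\end{proposition}

{\bf Proof.} We use the pages with binding $C$, which $\varphi$ permutes freely. All isotopies commute with $\varphi$.

{\bf Step 1. General position.} By Lemma~\ref{leg} we may assume that $M$ is rectangular, with the invariants of $\Lambda$ and with $|M_i|\ge k_i$. By Lemma~\ref{collar}, $M_i$ has a rectangular collar of framing $f_i$. So we can make $A$ coincide with these collars and their images near $\partial A$. A small neighbourhood of $\partial A$ stays fixed from now on.

Make $A$ a meridian disc of $C$ near each interior point of $A\cap C$. This is also possible at a fixed point, where $d\varphi=-1$. Away from $C$ the action is free and $2\psi$ descends to the quotient. General position in the quotient makes the remaining tangencies with the pages non-degenerate. It also places them in distinct pages which contain no edge of $\partial A$.

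{\bf Step 2. Removal of closed curves.} We use finger moves, as in \cite{IK}. Consider a strip
$$\{\theta=\theta_0,\ \psi_0\le\psi\le\psi_1,\ \tau\le\tau_0\},\qquad\tau_0<\pi/2,$$
which misses $\partial A$ and meets $A$ in arcs crossing all its pages transversally. Push these arcs along the strip and across $C$.

In the pages between $\psi_0$ and $\psi_1$, each curve crossing the strip is cut there, and its loose ends are led to $C$. The other pages acquire short nested chords near $\theta_0$. The transitions take place through saddles. No closed curve and no extremum is created.

Each extremum of $\psi$ is removed by pushing it across $C$ in the same way, together with the sheets in front of it. The birth of a circle becomes the splitting of a circle from a short chord, and similarly for a death.

Once there are no extrema, every page admits finitely many strips which cut all closed curves in it and in the nearby pages. By compactness, finitely many strips cut all closed curves in all pages. For generic values of $\theta_0$ these strips and their images are disjoint, so we can push along all of them symmetrically. Afterwards, with the new saddles at distinct levels, each page meets $A$ in chords and at most one star.

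{\bf Step 3. The rectangles.} Choose an invariant closed curve which crosses the interior of each page once. Let it pass through all saddles, follow $C'$ near $\partial A\cap C'$, and be otherwise transverse to $A$. Move it onto $C'$ by a page-preserving isotopy. A chord through the centre of its page is now regarded as a star with two prongs. Each prong determines a point of $T$, given by its two ends.

Every other chord cuts off an arc $I\subset C$ from the centre of its page. It persists over a maximal interval $J$, at both ends of which it becomes two consecutive prongs of a star. It cannot persist through all pages, since $A$ contains no sphere. Associate the rectangle $I\times J$ to this family of chords.

Consecutive sectors of a star are filled alternately from the preceding and from the following pages. This gives (R2), and shows that the two ends of $J$ are distinct. A prong in a page of $J$ cannot cross the chord, so it cannot end in $I$ unless it corresponds to a corner. This is (R1). Condition (R3) holds because $A$ is a surface.

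The resulting rectangular surface has the movie of $A$, so it is equivalent to $A$ by Lemma~\ref{movie}. Its boundary is $M\cup\varphi M$, and $M_i$ has $2k_i$ rising edges by Lemma~\ref{count}. Finally, add a collar by Lemma~\ref{collar}. \hfill$\square$

\section{The removal of wrinkles}

In this section $Y$ is an invariant rectangular surface whose components are annuli. We use the same letter for a rectangle and its tile.

\begin{definition}
A {\bf wrinkle} is a vertex which belongs to exactly two tiles, both disjoint from $\partial Y$.
\end{definition}

\subsection{Reducing one wrinkle}

The following operation combines an exchange move and a wrinkle reduction of \cite{DP3}. Let $x$ be the coordinate on the circle containing a wrinkle $x_2$, and $y$ the coordinate on the other circle. The two rectangles are
$$r_1=[x_1,x_2]\times J_1,\qquad r_2=[x_2,x_3]\times J_2,$$
where $J_1,J_2$ are the two arcs bounded by points $y_1,y_2$. Reversing $x$ if necessary, we assume that $J_2$ has length at most $\pi$.

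By (R1) the two $x$-intervals do not overlap, and $x_1\ne x_3$ since $Y$ contains no sphere. Again by (R1):

\medskip
$(*)$ The neighbours of the vertices in $[x_1,x_2)$ lie in $J_2$, and those of the vertices in $(x_2,x_3]$ lie in $J_1$. Among these vertices, only $x_1$ and $x_3$ are adjacent to $y_1$ or $y_2$.
\medskip

To {\bf reduce} the wrinkle, delete $r_1$ and $r_2$, and move the vertices of $[x_1,x_2)$ forward, keeping their order. The vertex $x_1$ lands on $x_3$ and the others land just after $x_3$. The sides of the remaining rectangles follow.

\begin{lemma}\label{red}
The result is a rectangular surface homeomorphic to $Y$. A closed edge path avoiding $\partial Y$ gives a closed edge path avoiding the new boundary, in the corresponding homotopy class and with no more rising edges. The rotation numbers of the boundary components do not change.
\end{lemma}

{\bf Proof.} We check (R1) for a remaining rectangle $I\times J$.

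Suppose that $J\subset J_2$. By $(*)$ and (R2), the ends of $I$ lie outside $[x_2,x_3]$. So do the $x$-coordinates of all remaining corners with $y\in J$, except $(x_3,y_j)$, which is identified with $(x_1,y_j)$. The cyclic order of the vertices outside $[x_2,x_3]$ is unchanged, so (R1) persists. The case $J\subset J_1$ is symmetric.

Otherwise $y_1$ or $y_2$ is interior to $J$. Then $I$ contains none of $x_1,x_2,x_3$, and it contains the same vertices before and after the move.

Conditions (R2) and (R3) are immediate. Abstractly, the disc $D=r_1\cup r_2$ is removed and the paths $y_1x_1y_2$ and $y_1x_3y_2$ are glued, respecting types. By $(*)$ no other edges are identified. Since $D$ is interior, the topological type is unchanged.

In an edge path, delete the backtracks at $x_2$ and replace each passage between $y_1$ and $y_2$ through $x_2$ by the passage through $x_1$. Both passages have one edge of each type.

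Finally, by $(*)$, two boundary vertices with a common neighbour never meet during the move. So the integer (\ref{rot}) varies continuously, and is constant. \hfill$\square$

\subsection{Equivariant reduction}

\begin{proposition}\label{wrinkle}
If $Y$ has a wrinkle, then one or two reductions produce an invariant rectangular surface equivalent to $Y$.
\end{proposition}

{\bf Proof.} If some wrinkle is fixed by $\varphi$, we choose it (Case A). Otherwise we choose any wrinkle (Case B). No rectangle is invariant, since $\varphi$ has no fixed point in $T$.

{\bf Step 1. The result is invariant.} In Case A, $\varphi$ exchanges $r_1$ and $r_2$. Up to reparametrising $C$, the reduction exchanges the intervals $(x_1,x_2)$ and $(x_2,x_3)$ by translations and puts the merged vertex at $x_2$. The result is invariant.

In Case B put $I_1=[x_1,x_2]$. We claim that
\begin{equation}\label{disj}
\varphi I_1\cap(I_1\cup\{x_3\})=\emptyset.
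\end{equation}
If not, $\varphi I_1$ contains some $x_j$, because it has the same length as $I_1$. By (R1), neither $y_1$ nor $y_2$ is interior to $\varphi J_1$. This arc has length at least $\pi$, so it equals $J_1$ or $J_2$. By (R1) again, $x_j$ is an end of $\varphi I_1$.

Suppose that $\varphi J_1=J_2$. If $j=1$, then $r_1$ and $\varphi r_1$ surround a fixed wrinkle $x_1$. If $j=2$ or $3$, then $\varphi r_1=r_2$ by (R2), and $x_2$ is fixed. Both are excluded in Case B.

Suppose that $\varphi J_1=J_1$. Then $\varphi$ reflects the $y$-circle and rotates the $x$-circle. If $j=1$ or $2$, then (R2) gives $\varphi r_1=r_1$. If $j=3$, then (R2) gives $x_3=\varphi x_1$, and $r_1,r_2,\varphi r_1,\varphi r_2$ form a closed surface. Both are impossible, and (\ref{disj}) is proved.

So the blocks $I_1$ and $\varphi I_1$ are disjoint and contain neither of their destinations $x_3$ and $\varphi x_3$. If $x_3=\varphi x_3$, they land on opposite sides of this point. Hence the reductions of $x_2$ and $\varphi x_2$ can both be performed, they commute, and their joint result is invariant.

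{\bf Step 2. Sliding.} We use the pages on which $x$ is constant. For $x\in[x_1,x_3]$, the disc $D=r_1\cup r_2$ cuts the page in two along an arc from $y_1$ to $y_2$. Let $H$ be the union of the closed halves adjacent to $J_2$.

By $(*)$, the stars of $[x_1,x_2)$ lie in $H$, and those of $(x_2,x_3]$ lie in the other halves. The star of $x_2$ is topologically just a chord. So the surface is a product in each half while the stars of the other half occur. We can therefore slide the stars of $H$ in the $x$-direction, by an isotopy supported near $H$ which fixes the binding.

In Case A, slide the stars of $(x_1,x_2)$ to just after $x_3$, and symmetrically those of $(x_2,x_3)$ to just before $x_1$. The two slides take place on opposite sides of $D$.

In Case B, slide the stars of $(x_1,x_2)$ to just after $x_3$, and the star of $x_1$ to just before $x_3$. Let us check that this can be done symmetrically. Take a page meeting both $D$ and $\varphi D$ in arcs. By (\ref{disj}) these arcs are disjoint, unless it is the page of a fixed $x_3$. If they are disjoint, then so are $J_2$ and $\varphi J_2$, which have the same length at most $\pi$. Hence so are the two half-pages. If $x_3$ is fixed, then $J_2$ is shorter than $\pi$, because $x_3$ is not a wrinkle. In its page the two halves then meet only at $x_3$. Thus $H$ and $\varphi H$ meet at most in the binding and in $x_3$, and the slide moves neither. It can be chosen not to interfere with its image.

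{\bf Step 3. Merging.} The movie now agrees with that of the reduced surface, except in the slab between two pages which enclose just the stars to be merged, and in the image of that slab. As in Lemma~\ref{movie}, we can make the surfaces coincide elsewhere.

The slab is a ball. Both surfaces meet it in disjoint properly embedded discs with the same boundary. By Alexander's Theorem they differ by a homeomorphism of the ball which is the identity on its boundary.

If the slab is not invariant, it meets its image only in the binding, and we use the conjugate homeomorphism in the image. If it is invariant, each surface has one invariant disc in it, whose two sides are exchanged by $\varphi$. These two discs are double covers of a disc branched at one point. Identify them equivariantly relative to the boundary, extend over one side by Alexander's Theorem, and extend over the other side by symmetry. \hfill$\square$

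\section{Proof of the Key Theorem}

Start with the surface of Proposition~\ref{tile} and apply Proposition~\ref{wrinkle} as long as possible. The number of tiles decreases, so we reach an invariant rectangular surface $Y=\bigcup Y_i$ without wrinkles, equivalent to $A$. By Lemma~\ref{red}, each $Y_i$ contains a closed edge path $\gamma_i$ which avoids the boundary, is homotopic to the core, and has at most $2k_i$ rising edges. The path $\varphi\gamma_{i^*}\subset Y_i$ has at most $2k_{i^*}$ falling edges.

\subsection{An invariant core}

We use the following facts about locally finite square complexes \cite{BH,Sa}.
\\ (a) A simply connected one is CAT(0) if no vertex link has a cycle of length less than $4$. An isometry of finite order then has a fixed point, and local geodesics are geodesics.
\\ (b) In a CAT(0) square complex, the hyperplanes (maximal chains of midlines of squares) are convex and separate the complex into two parts. A shortest edge path crosses exactly the hyperplanes which separate its ends, once each.
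\\ (c) (Haglund \cite{Ha}.) Let $g$ be an automorphism of a CAT(0) cube complex which fixes no vertex, and no power of which exchanges the two sides of a hyperplane. Then $g$ translates an infinite edge path which crosses each hyperplane at most once.

Fix $i$ and consider the closed cells of $Y_i$ which are disjoint from $\partial Y_i$. Two disjoint essential simple cycles in this complex cobound an annulus in it. So exactly one of its components, say $X$, contains an essential cycle. It contains $\gamma_i$ and $\varphi\gamma_{i^*}$, and it is invariant if $i=i^*$.

Let $\widetilde X$ be its preimage in the universal cover of $Y_i$. It is connected. It is simply connected, since each simple edge cycle in it bounds a disc in the interior of the cover. The vertex links are subgraphs of even cycles, and a cycle of length $2$ would be a wrinkle. So $\widetilde X$ is CAT(0). Each hyperplane crosses edges of one type only.

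Let $t$ generate the deck group. Let $G$ be the group generated by $t$ and, if $i=i^*$, by the lifts of $\varphi$.

\begin{lemma}\label{axis}
There is a $G$-invariant bi-infinite edge path in $\widetilde X$ which crosses each hyperplane at most once.
\end{lemma}

{\bf Proof.} Suppose first that $Y_i$ contains no fixed point. Then $G$ is infinite cyclic. It is generated by $t$ or, when $Y_i/\varphi$ is a M\"obius band, by a lift of $\varphi$. Lifts of $\varphi$ exchange the types, so they preserve no hyperplane. A hyperplane preserved by $t^k\ne1$ is a line translated along itself. Its sides are preserved, since $t$ preserves the orientation. So (c) applies.

Suppose now that $Y_i$ contains the fixed points, which are vertices. Then $G$ is infinite dihedral, generated by half-turns about vertices $p$ and $q$. These lie in $\widetilde X$ by (a).

Every direction of $\widetilde X$ at $p$ makes an angle of at least $\pi$ with its image under the half-turn. This is clear if $p$ belongs to at least four tiles of the cover. If $p$ belongs to two tiles, they are exchanged by the half-turn. As there is no wrinkle, neither lies in $\widetilde X$, and the claim holds again. The same is true at $q$.

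Hence the $G$-orbit of the CAT(0) segment $[p,q]$ is a geodesic line. By convexity, a hyperplane separates the ends of at most one translate of this segment. Replace $[p,q]$ by a shortest edge path and take its orbit. \hfill$\square$

{\bf Proof of part 1) of the Key Theorem.} Let $R_i$ be the closed edge path in $X$ covered by the path of Lemma~\ref{axis}, and let $m$ be its number of rising edges. If $v$ is a vertex of the lift, then $Nm$ hyperplanes of rising type separate $v$ from $t^Nv$. We can also join these two vertices by $N$ periods of a lift of $\gamma_i$ and two paths whose lengths do not depend on $N$. Letting $N\to\infty$ gives $m\le2k_i$. In the same way, $R_i$ has at most $2k_{i^*}$ falling edges.

The same argument shows that no closed edge path in $X$ homotopic to the core is shorter than $R_i$. If $R_i$ repeated a vertex, it would split into backtracks and shorter simple cycles. One of these would be essential, hence homotopic to the core up to orientation. So $R_i$ is simple.

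If $i=i^*$, it is invariant. If $i\ne i^*$, we construct $R_i$ for one index of the pair and put $R_{i^*}=\varphi R_i$. Then $R=\bigcup R_i$ is an invariant rectangular link. Since $\sum f_i=0$,
$$|R|\le\sum_i(k_i+k_{i^*})=-2\sum_i\tb(\Lambda_i).$$

It remains to identify $R$. Carry it to $A$ by the equivalence. If $i\ne i^*$, then $R_i$ is isotopic to $L_i$ in $A_i$. If $i=i^*$, there are two possibilities for their images in $A_i/\varphi$. Either they are one-sided simple closed curves in a M\"obius band, or they are simple arcs joining the two branch points in a disc. In both cases they are isotopic, relative to the branch points. These isotopies extend equivariantly to $S^3$, so $R$ is equivalent to $L$. \hfill$\square$

\subsection{The rotation number}

Let $L$ be a knot. The following definitions apply to the annulus $Y$ at every stage of the reduction.

Orient $Y$. Give a vertex $v$ the sign $\epsilon(v)=+1$ if the coordinate of the other circle increases when one turns counterclockwise around $v$, and the sign $-1$ otherwise. Inspection of one tile shows that its opposite vertices have opposite signs, and that an edge joins vertices of equal signs exactly when it is falling.

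Let $\delta$ be the union of the midlines which join the rising edges of the tiles. It cuts $Y$ into parts $Y^+$ and $Y^-$, which contain the positive and the negative vertices. For a subsurface $Z$ with boundary transverse to $\delta$, put
$$e(Z)=\chi(Z\cap Y^+)-\chi(Z\cap Y^-).$$
The next lemma is a combinatorial form of Kanda's formula \cite{Kan}.

\begin{lemma}\label{kanda}
If the subsurface $Z$ is a union of tiles, then $e(Z)$ is the sum of the rotation numbers of the components of $\partial Z$.
\end{lemma}

{\bf Proof.} Let $\omega(v)$ be the total length of the sides which correspond to $v$ in the rectangles of $Z$. It is $2\pi$ at an interior vertex. At a boundary vertex, $a(v)-\pi=\epsilon(v)(\pi-\omega(v))$. Opposite sides of a rectangle cancel, so $\sum\epsilon(v)\omega(v)=0$. By (\ref{rot}), the sum of the rotation numbers is
$$\sum_{v\in Z}\epsilon(v)-\frac12\sum_{v\in\partial Z}\epsilon(v).$$

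On the other hand, $Z\cap Y^\pm$ retracts onto its vertices and falling edges. So $e(Z)$ is $\sum_{v\in Z}\epsilon(v)$ minus the signed number of falling edges. Each tile has one falling edge of each sign. Hence this signed number is half the signed number of falling edges in $\partial Z$, that is $\frac12\sum_{v\in\partial Z}\epsilon(v)$. \hfill$\square$

{\bf Proof of part 2) of the Key Theorem.} Fix a boundary circle of the annulus. For an essential simple closed curve $\mu$ in the interior, let $Z_\mu$ be the region between this circle and $\mu$.

A reduction collapses $D$ onto an arc, and the arc $\delta\cap D$ to a point. The collapsing map sends cells disjoint from the boundary into such cells. It is a uniform limit of homeomorphisms which respect $\delta$ and the signs.

So the cycle $M$ of Proposition~\ref{tile} is carried to a simple closed curve $\mu$ in a thin regular neighbourhood $U$ of $X$, which is an annulus. The curve $\mu$ meets $\delta$ in $-2\tb(\Lambda)$ points, and $e(Z_\mu)=e(Z_M)$. The rotation number of the boundary circle has not changed, by Lemma~\ref{red}. Orient $R$ like $\mu$. Then Lemma~\ref{kanda} gives
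$$|\rot(R)-\rot(\Lambda)|=|e(Z_R)-e(Z_\mu)|.$$

Since $R$ is invariant, it has $|R|$ rising edges, and $|R|=-2\tb(R)$ by (\ref{tb}). The components of $\delta\cap U$ are the images of the hyperplanes of rising type, slightly extended. By Lemma~\ref{axis}, those which meet $R$ are arcs crossing $U$ from side to side, and each meets $R$ once. Such arcs exist, so no component is an essential circle. No component is an inessential circle, by (b). Thus $\delta\cap U$ is a system of arcs, and $R$ meets it minimally.

We can put $\mu$ in minimal position with these arcs by removing $\tb(R)-\tb(\Lambda)$ innermost bigons. Each removal changes $e(Z_\mu)$ by $\pm1$. Afterwards $\mu$ is isotopic to $R$ through curves transverse to $\delta$, so the two values of $e$ agree. The inequality follows. \hfill$\square$

\section{Invariant projections}

{\bf Proof of Theorem~\ref{arc}.} Let $Q$ be a rectangular link of size $\alpha(L)$ isotopic to $L$. Then $\varphi Q$ is also isotopic to $L$. By (\ref{tb}), for one of these two links the Thurston--Bennequin numbers of the components add up to at least $-\alpha(L)/2$. Take this link as $\Lambda$ in the Key Theorem. \hfill$\square$

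\medskip
{\bf Proof of Theorem~\ref{braid}.} Put $s=\rot-\tb$, and suppose first that $\varphi$ reverses the orientation of $K$. For an oriented rectangular knot $Q$, let $Q^*$ be $\varphi Q$ with its orientation reversed. Then $b'(Q^*)=b'(Q)$ and $b(Q^*)=|Q|-b(Q)$. By (\ref{rot}) and (\ref{tb}),
$$s(Q)+s(Q^*)=2b'(Q).$$

Choose $Q$ isotopic to $K$ with $b'(Q)=b$. One of $Q$ and $Q^*$ has $s\le b$, and we take it as $\Lambda$. The Key Theorem gives an invariant $R$, equivalent to $K$, with $s(R)\le s(\Lambda)\le b$. Since $R^*=R$, we have $b'(R)=s(R)\le b$.

The involution reverses both $\theta$ and the orientation of $R$. So the closed braid with axis $C'$ associated to $R$ can be constructed equivariantly. It has at most, and hence exactly, $b$ strands.

In the coordinates $(\theta,w)$ the involution is $(-\theta,-w)$. By an equivariant braid isotopy, put the points of the braid in the pages $\theta=0$ and $\theta=\pi$ on the real axis. If $\beta$ is the half of the braid over $[0,\pi]$, the other half is $\beta$ run backwards and turned through the angle $\pi$. This is $\Delta\beta^{-1}\Delta^{-1}$. A generic invariant projection to the sphere $\operatorname{Im}w=0$ is a Tait projection with $b$ Seifert circles. No projection of $K$ has fewer, by Yamada's theorem \cite{Ya}.

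If $\varphi$ preserves the orientation of $K$, put $Q^*=\varphi Q$. Then $s(Q)+s(Q^*)=2b(Q)$, and the same argument works with axis $C$. In the coordinates $(\psi,z)$ the involution is $(\psi+\pi,\bar z)$, which gives $\beta\bar\beta$. \hfill$\square$

\medskip
{\bf Proof of Theorem~\ref{cross}.} Take an invariant rectangular knot of size $n=\alpha(K)$. It consists of $n$ arcs in distinct pages with binding $C$. After a rotation of $\psi$, exactly $n/2$ of these pages have $\cos\psi>0$, and the others are their images.

Project from the points $(0,\pm i)$ to the sphere $\operatorname{Im}w=0$. This projection commutes with $\varphi$. It maps each page with $\cos\psi>0$ homeomorphically onto the hemisphere $\psi=0$, and its image onto the hemisphere $\psi=\pi$. Move the first $n/2$ arcs inside their pages so that their projections are in general position and cross pairwise at most once. Move the others symmetrically. We obtain a Tait projection with at most
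$$2\binom{n/2}{2}=\frac{n(n-2)}4$$
crossings. Bae and Park \cite{BP} proved that $\alpha(K)\le c+2$ for every knot, and the bound follows. \hfill$\square$

\medskip
{\bf Comments.} 1) Theorem~\ref{arc} does not extend to all periodic orientation reversing symmetries. The knot $8_{18}$, the closure of $(\sigma_1\sigma_2^{-1})^4$, has one of order $8$ which acts freely on it. Its arc index is $10$, and a group of order $8$ cannot permute $20$ vertices freely.
\\ 2) Nor does it extend to the reflection $(z,w)\mapsto(\bar z,w)$. A rectangular knot preserved by this reflection has size $2$ and is trivial.
\\ 3) The bounds in Theorems~\ref{arc} and~\ref{braid} are optimal for every knot. We do not claim this for Theorem~\ref{cross}. The $15$-crossing knot shows that the bound $c$ is false, but we have not been able to decide whether a bound linear in $c$ holds.

\end{document}
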